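\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algo}[theorem]{Algorithm}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\ot}{\otimes}
\newcommand{\D}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\newcommand{\Hgen}{\mathcal H_{\mathrm{gen}}}
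\newcommand{\Gl}{G_{\mathrm{low}}}
\newcommand{\Gu}{G_{\mathrm{up}}}
\newcommand{\DB}{\Delta_{\mathrm B}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title{Computing moment polytopes of tensors:\\ an elementary proof of correctness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The moment polytope of a tensor records the spectra that its marginals can have after local operations. Van den Berg, Christandl, Lysikov, Nieuwboer, Walter and Zuiddam gave deterministic and randomized algorithms that compute it. Their correctness proof rests on the Ness--Mumford--Brion theorem, Franz's theorem, specialization of Gr\"obner bases, and degree bounds from invariant theory.

We give a short proof that uses none of these. It starts from the definition by spectra and applies standard matrix decompositions to one explicit function. Convexity and Franz's theorem come out as consequences. For $m\times m\times m$ tensors, the proof also lowers the number of random bits per matrix entry from $\Theta(m^5)$ to $O(m^2)$.
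\end{abstract}

\tableofcontents

\section{Introduction}

A tensor $T\in\C^a\ot\C^b\ot\C^c$ has three marginals, and their eigenvalues change when matrices act on the three factors. The eigenvalues that can be reached, allowing limits, form the \emph{moment polytope} $\Delta(T)$. In quantum information this polytope distinguishes types of entanglement \cite{WDGC13}. In algebraic complexity it is used to construct points of Strassen's asymptotic spectrum \cite{CVZ23}.

The main result of \cite{BCL25} is that $\Delta(T)$ can be computed as follows. Go through a finite list of half-spaces. Keep a half-space if lower triangular matrices can move the support of a generic translate of $T$ into it. Then intersect the kept half-spaces with the cone of sorted vectors. The generic translate may be symbolic or random.

\paragraph{New results.}
\begin{itemize}
\item We reprove all four correctness theorems of \cite[Section~3.1]{BCL25} (Theorem~\ref{thm:main}), without assuming any result about moment polytopes. The proof extends to connected reductive groups (Remark~\ref{rem:general}).
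\item We show that much smaller random integers suffice. For $4\times4\times4$ tensors we need $190$ bits per entry, where the earlier bound needs more than $160\,000$. We also bound the probability that the randomized algorithm reports failure.
\item As a supplement, we shorten the proof that three families of $3\times3\times3$ tensors have the maximal moment polytope (Theorem~\ref{thm:333}).
\end{itemize}
We do not repeat the machine computations of \cite{BCL25}, and we do not treat its implementation speed-ups or its finite field heuristic.

\subsection{Earlier proofs}

The proof in \cite{BCL25} first translates spectra into highest weights \cite{Nes84,Bri87} and then highest weights into supports \cite{Fra02}. For the symbolic algorithm it specializes Gr\"obner bases. For random translates it combines Derksen's degree bound \cite{Der01}, in the form given in \cite{BFG18}, with a bound on the denominators of vertices \cite{BFG19}.

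There are other routes from spectra to supports. Guillemin and Sjamaar \cite{GS06} prove a convexity theorem for varieties invariant under a Borel subgroup. The work closest to ours is that of Hirai \cite{Hir22}; see also \cite{HS24}. Building on Kapovich, Leeb and Millson \cite{KLM09}, it obtains inequalities for moment polytopes from recession functions on the boundary at infinity of a symmetric space.

\subsection{The new proof}

We prove two inclusions using one function $F$ on the group. If a sorted point lies in the convex hull of every support reachable by lower triangular matrices, then $F$ is bounded below, and near-minimizers of $F$ have nearly the desired marginals. Conversely, the tangent line inequality for $F$ shows that every kept half-space is valid. No invariant polynomials, rational approximation, gradient flow or boundary at infinity are needed. Each algorithm is then handled by the same chain of three inclusions, \eqref{eq:chain}.

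Several ideas are borrowed. The function $F$ is the logarithm of the objective defining the $p$-capacity of \cite{BFG18,BFG19}, a form of the shifting trick \cite{Nes84,Bri87}. Our lower bound on $F$ adapts Richardson's compactness proof of the Hilbert--Mumford criterion \cite{Bir71}; see \cite{BL17} for an analytic version. The choice of near-minimizers is Ekeland's \cite{Eke74}, and \eqref{eq:mw} is a moment--weight inequality \cite{GRS21}. The algorithms and the notion of attainability are those of \cite{BCL25}. Our contribution is the direct argument of Section~\ref{sec:polytopes} and the treatment of genericity in Section~\ref{sec:attain}.

\subsection{Overview of the paper}

Section~\ref{sec:polytopes} proves the two inclusions. Section~\ref{sec:algorithms} states the algorithms and proves the main theorem. Besides linear algebra and calculus, it uses Hilbert's Nullstellensatz and, for the probability bound, B\'ezout's inequality and the Schwartz--Zippel lemma. Section~\ref{sec:333} is the supplement on $3\times3\times3$ tensors.

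\section{Moment polytopes of tensors}\label{sec:polytopes}

\subsection{Setting and notation}

Put $n=a+b+c$. We regard $G=\GL_a\times\GL_b\times\GL_c$ as a group of block diagonal $n\times n$ matrices, and all matrices in this section have this block form. Let $K$, $\Gl$ and $\Gu$ be the unitary, lower triangular and upper triangular subgroups of $G$. We write $\norm\cdot$ for the Euclidean norm of a vector and the operator norm of a matrix, and $\norm\cdot_1$ for the trace norm. Closure and density refer to the Euclidean topology unless stated otherwise.

The \emph{weight} of $e_i\ot e_j\ot e_k$ is $(e_i,e_j,e_k)\in\R^n$, and $\Omega$ is the set of all weights. The \emph{support} $\supp S\subseteq\Omega$ of a tensor $S$ consists of the weights $\omega$ whose coordinate $S_\omega$ is non-zero. For $h\in\R^n$, the matrix $e^h:=\exp(\diag h)$ multiplies $S_\omega$ by $e^{\langle\omega,h\rangle}$. Let $\D\subseteq\R^n$ be the cone of vectors that are non-increasing in each block.

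For $S\neq0$, let $\mu(S)$ be the Hermitian matrix whose blocks are the three reduced density matrices of $S/\norm S$. Equivalently,
\begin{equation}\label{eq:mu}
\frac{d}{dt}\Big|_{t=0}\log\norm{e^{tX}S}=\Tr\bigl(X\mu(S)\bigr)\qquad\text{for all Hermitian }X.
\end{equation}
We have $\mu(kS)=k\mu(S)k^*$ for $k\in K$. Let $\spec\mu(S)\in\D\cap\conv\Omega$ list the sorted eigenvalues of the three blocks. The \emph{moment polytope} and the \emph{Borel polytope} are
\[
\Delta(T)=\bigl\{\spec\mu(S)\mid 0\ne S\in\overline{GT}\bigr\},
\qquad
\DB(T)=\D\cap\bigcap_{L\in\Gl}\conv\supp(LT).
\]
Both are empty for $T=0$, so we assume $T\neq0$ throughout. The map $\spec\mu$ is continuous and scale invariant, and the unit sphere is compact. Hence $\Delta(T)$ is the closure of $\{\spec\mu(gT)\mid g\in G\}$.

\begin{definition}[Attainability]
A set $\Gamma\subseteq\Omega$ is \emph{attainable} for $S$ if $\supp(LS)\subseteq\Gamma$ for some $L\in\Gl$.
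\end{definition}

We measure the size of $g\in G$ by $\rho(g)=\log\max\{\norm g,\norm{g^{-1}}\}\geq0$. This function is continuous and has compact sublevel sets. For $k\in K$ and Hermitian $X$ it satisfies
\[
\rho(gg')\le\rho(g)+\rho(g'),\qquad \rho(kg)=\rho(g),\qquad \rho(e^X)=\norm X .
\]

\subsection{A potential function}

Fix a tensor $S\ne0$ and a point $p\in\D\cap\conv\Omega$. For $1\le j\le a$ put
\[
v_j=e_1^*\wedge\dots\wedge e_j^*\in\Lambda^j(\C^a)^*,\qquad
c_j=\begin{cases}p_j-p_{j+1}&\text{if }j<a,\\ p_a&\text{if }j=a.\end{cases}
\]
Do the same in the other two blocks. This gives vectors $v_1,\dots,v_n$ on which $G$ acts, and numbers $c_1,\dots,c_n\ge0$. With $v_0=S$ and $c_0=1$, define
\[
F(g)=\sum_{j=0}^n c_j\log\norm{gv_j}\qquad(g\in G).
\]
In the standard orthonormal basis of each of these spaces, diagonal matrices act diagonally, unitary matrices act unitarily, and Hermitian matrices act as Hermitian operators.

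\begin{lemma}\label{lem:F}
Fix $L\in\Gl$.
\begin{enumerate}
\item[(a)] $F(kg)=F(g)$ for $k\in K$. Moreover $F(xg)\le F(g)+O(1)$, uniformly for $g\in G$ and $x$ in a compact subset of $G$.
\item[(b)] $F(e^hL)=\max_{\omega\in\supp(LS)}\langle\omega-p,h\rangle+O(1)$, uniformly for $h\in\R^n$.
\item[(c)] For Hermitian $X$, the function $t\mapsto F(e^{tX}L)$ is convex. Its derivative at $t=0$ is $\Tr\bigl(X(\mu(LS)-\diag p)\bigr)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because all $c_j$ are non-negative.

For (b) and (c), note that $Lv_j=(L_{11}\cdots L_{jj})^{-1}v_j$ and $\sum_{j=1}^a c_j(h_1+\dots+h_j)=\sum_{i=1}^a p_ih_i$, and likewise in the other blocks. Therefore
\[
F(e^hL)=\tfrac12\log\sum_\omega|(LS)_\omega|^2e^{2\langle\omega,h\rangle}-\langle p,h\rangle+\text{const},
\]
which gives (b). In an eigenbasis of $X$, each $\norm{e^{tX}Lv_j}^2$ is a sum of exponentials in $t$ with non-negative coefficients, so its logarithm is convex. For $1\le j\le a$ the derivative of $\log\norm{e^{tX}Lv_j}$ at $0$ is $-(X_{11}+\dots+X_{jj})$. So the terms with $j\geq1$ contribute $-\Tr(X\diag p)$ to the derivative, and \eqref{eq:mu} gives (c).
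\end{proof}

\subsection{The inner bound}

\begin{proposition}\label{prop:inner}
For every tensor $S\neq0$ we have $\DB(S)\subseteq\Delta(S)$.
\end{proposition}

\begin{proof}
Let $p\in\DB(S)$, and let $F$ be the function attached to $S$ and $p$.

\emph{Step 1: $F$ is bounded below.} Suppose that $F(g_i)\to-\infty$. Take singular value decompositions $g_i=k_i'd_ik_i$, with $k_i,k_i'\in K$ and with $d_i$ positive diagonal and non-increasing in each block. After passing to a subsequence, $k_i\to k\in K$. For large $i$, every coordinate of $k_iv_j$ has at least half the modulus of the same coordinate of $kv_j$. Since $d_i$ acts diagonally, $\norm{d_ik_iv_j}\ge\frac12\norm{d_ikv_j}$. Hence
\[
F(g_i)=F(d_ik_i)\ge F(d_ik)-O(1).
\]
By Gaussian elimination (the Bruhat decomposition), $xk=wL$ for some $x,L\in\Gl$ and some permutation matrix $w$. Conjugation by $d_i$ does not increase the modulus of any entry of a lower triangular matrix. So the matrices $d_ixd_i^{-1}$ and their inverses are bounded. As $d_iwL=(d_ixd_i^{-1})\,d_ik$, Lemma~\ref{lem:F}(a) gives
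\[
F(d_ik)\ge F(d_iwL)-O(1)=F\bigl((w^{-1}d_iw)L\bigr)-O(1).
\]
Here $w^{-1}d_iw$ is positive diagonal, $L$ does not depend on $i$, and $p\in\conv\supp(LS)$. By Lemma~\ref{lem:F}(b) the right side is bounded below, a contradiction.

\emph{Step 2: near-minimizers.} Let $\varepsilon>0$. By Step~1, $F+\varepsilon\rho$ attains its minimum on $G$. This function is invariant under left multiplication by $K$, and $G=K\Gl$ by Gram--Schmidt. So some $L\in\Gl$ is a minimizer. For Hermitian $X$ and $t>0$,
\[
F(e^{tX}L)-F(L)\ge-\varepsilon\bigl(\rho(e^{tX}L)-\rho(L)\bigr)\ge-\varepsilon t\norm X .
\]
Put $Y=\mu(LS)-\diag p$ and take $X=-Y$. Lemma~\ref{lem:F}(c) gives $\Tr Y^2\le\varepsilon\norm Y$, so $\norm Y\le\varepsilon$. Letting $\varepsilon\to0$ shows that $p\in\Delta(S)$.
\end{proof}

\subsection{The outer bound}

\begin{proposition}\label{prop:outer}
If $\Gamma$ is attainable for $gT$ for all $g$ in a dense subset of $G$, then $\Delta(T)\subseteq\conv\Gamma$.
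\end{proposition}

\begin{proof}
Since $\conv\Gamma$ is closed, it suffices to treat $p=\spec\mu(g_0T)$ with $g_0\in G$. After multiplying $g_0$ by an element of $K$, we may assume $\mu(g_0T)=\diag p$.

Take $g$ in the dense subset and put $S=gT$. Choose $L\in\Gl$ with $\supp(LS)\subseteq\Gamma$, and let $F$ be attached to $S$ and $p$. For $h\in\R^n$ and $t>0$, take the polar decomposition $e^{th}L=ke^X$. Then $\norm X=\rho(e^{th}L)\le t\norm h_\infty+\rho(L)$. Lemma~\ref{lem:F}(c), applied at the identity, gives
\[
F(e^{th}L)=F(e^X)\ge F(I)-\bigl(t\norm h_\infty+\rho(L)\bigr)\norm{\mu(S)-\diag p}_1 .
\]
Divide by $t$ and let $t\to\infty$. By Lemma~\ref{lem:F}(b),
\begin{equation}\label{eq:mw}
\max_{\omega\in\Gamma}\langle\omega-p,h\rangle\ge-\norm h_\infty\norm{\mu(gT)-\diag p}_1 .
\end{equation}
The right side tends to $0$ as $g\to g_0$. So no hyperplane strictly separates $p$ from $\Gamma$, which means that $p\in\conv\Gamma$.
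\end{proof}

\section{Algorithms for moment polytopes of tensors}\label{sec:algorithms}

\subsection{Outline of the algorithms}

Fix a finite set $\HH$ of closed half-spaces such that every $\conv\Gamma$ with $\Gamma\subseteq\Omega$ is an intersection of members of $\HH$. One obtains such a set by collecting defining inequalities for these finitely many rational polytopes. It makes no difference below whether the half-spaces are taken in $\R^n$ or in $\aff\Omega$. A subset $\HH'\subseteq\HH$ \emph{defines} the set $P(\HH')=\D\cap\bigcap_{H\in\HH'}H$.

Let $\F$ be the subfield of $\C$ generated by the entries of $T$. Let $\mathcal U(z)$ be an upper triangular triple with indeterminate entries $z$. Let $\mathcal L(x)$ be a lower triangular triple with ones on the diagonal and indeterminates $x$ below it. There are $N=a^2+b^2+c^2$ indeterminates in total. The polynomials
\[
f_\omega(z,x)=\bigl(\mathcal L(x)\,\mathcal U(z)\,T\bigr)_\omega\in\F[z,x]
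\]
have degree at most $6$. We identify $U\in\Gu$ with its vector of upper triangular entries. There are two tests for a set $\Gamma\subseteq\Omega$:
\begin{itemize}
\item $\Gamma$ \emph{passes at $U$} if the $f_\omega(U,x)$ with $\omega\notin\Gamma$ generate a proper ideal of $\F(U)[x]$;
\item $\Gamma$ \emph{passes symbolically} if the $f_\omega(z,x)$ with $\omega\notin\Gamma$ generate a proper ideal of $\F(z)[x]$.
\end{itemize}
Each test is decided by checking that a reduced Gr\"obner basis differs from $\{1\}$. As in \cite{BCL25}, we assume exact arithmetic in the coefficient field.

\begin{algo}[Borel polytope]\label{alg:borel}
Given $T$ and $U\in\Gu$, output
$\HH_U=\{H\in\HH\mid \Omega\cap H\text{ passes at }U\}$.
\end{algo}

\begin{algo}[Deterministic]\label{alg:det}
Given $T$, output
$\Hgen=\{H\in\HH\mid \Omega\cap H\text{ passes symbolically}\}$.
\end{algo}

\begin{algo}[Randomized]\label{alg:rand}
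Given $T$ and $U\in\Gu$, compute $\HH_U$. Discard redundant members to obtain $\HH'\subseteq\HH_U$ with $P(\HH')=P(\HH_U)$. If $\Omega\cap H$ passes symbolically for every $H\in\HH'$, output $\HH'$. Otherwise output \texttt{Failure}.
\end{algo}

\begin{theorem}[Main theorem]\label{thm:main}
Let $T\in\C^a\ot\C^b\ot\C^c$, and put $R=6^N\min\{|\HH|,2^{abc}\}$.
\begin{enumerate}
\item[(i)] For every $U\in\Gu$, the output of Algorithm~\ref{alg:borel} defines $\DB(UT)$, and $\DB(UT)\subseteq\Delta(T)$.
\item[(ii)] The output of Algorithm~\ref{alg:det} defines $\Delta(T)$.
\item[(iii)] For every $U\in\Gu$, the output of Algorithm~\ref{alg:rand} defines $\Delta(T)$ or is \textup{\texttt{Failure}}.
\item[(iv)] Draw the upper triangular entries of $U$ independently and uniformly from $\{1,\dots,M\}$. With probability at least $1-R/M$, we have $\DB(UT)=\Delta(T)$ and Algorithm~\ref{alg:rand} does not fail.
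\end{enumerate}
\end{theorem}

The probabilistic theorem of \cite{BCL25} asserts that $\DB(UT)=\Delta(T)$ with probability at least $1/2$ when
\[
M=6(\ell+1)^n(\ell^nm)^{3m^2},\qquad \ell=n^{3n/2}3^{n^2-n},\qquad m=\max\{a,b,c\}.
\]
This follows from (iv). Indeed $\ell\geq3^6$ and $n\geq m$, so $M\ge6\cdot3^{18m^3}\ge2\cdot2^{m^3}6^{3m^2}\ge2R$.

The set $\HH$ enumerated in \cite[Section~4.1]{BCL25} has at most $2\binom{abc}{n-3}$ members. For this set $\log R=O(m^2)$, whereas the value of $M$ above has $\log M=\Theta(m^5)$. For $a=b=c=4$ and any $\HH$, we have $2R\le2^{65}6^{48}<2^{190}$.

\subsection{Determining attainability}\label{sec:attain}

We use the following standard form of B\'ezout's inequality \cite{Hei83,HS80}.
\begin{quote}
\emph{Let $Z\subseteq\C^N$ be the common zero set of polynomials of degree at most $d\geq1$, and let $\pi$ be a coordinate projection. If $\pi(Z)$ is not Zariski dense, then a non-zero polynomial of degree at most $d^N$ vanishes on $\pi(Z)$.}
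\end{quote}
(The degrees of the components of $Z$ sum to at most $d^N$. Projection does not increase this sum, and a proper subvariety lies in a hypersurface of no larger degree.)

\begin{lemma}\label{lem:tests}
Let $\Gamma\subseteq\Omega$.
\begin{enumerate}
\item[(a)] $\Gamma$ passes at $U$ if and only if it is attainable for $UT$.
\item[(b)] If $\Gamma$ passes symbolically, then it is attainable for $gT$ for all $g$ in a dense subset of $G$.
\item[(c)] If $\Gamma$ does not pass symbolically, then there is a non-zero polynomial $q_\Gamma\in\C[z]$ of degree at most $6^N$ that vanishes at every $U$ at which $\Gamma$ passes.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Invertible diagonal matrices preserve supports. So $\Gamma$ is attainable for $UT$ exactly when the $f_\omega(U,x)$, $\omega\notin\Gamma$, have a common complex zero. By the Nullstellensatz this means that they generate a proper ideal of $\C[x]$. Replacing $\C$ by $\F(U)$ changes nothing, because an identity $1=\sum r_\omega f_\omega$ is a linear system in the coefficients of the $r_\omega$.

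(b) Suppose that the upper triangular entries of $U$ are algebraically independent over $\F$. Then $z\mapsto U$ is an isomorphism $\F(z)\to\F(U)$ that turns the symbolic test into the test at $U$. By (a), $\Gamma$ is attainable for $UT$, and hence for $LUT$ for every $L\in\Gl$. Since $\F$ is countable, such $U$ avoid only countably many hypersurfaces, so they are dense in $\Gu$. By the LU decomposition, the products $LU$ are dense in $G$.

(c) Clearing denominators in $1=\sum r_\omega f_\omega$ shows that the ideal generated by the $f_\omega$, $\omega\notin\Gamma$, in $\F[z,x]$ contains a non-zero element of $\F[z]$. So the projection of their zero set to the $z$-coordinates is not Zariski dense. By (a), this projection contains every $U$ at which $\Gamma$ passes. Apply B\'ezout's inequality with $d=6$.
\end{proof}

\subsection{Proofs of correctness}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
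(i) By Lemma~\ref{lem:tests}(a), a half-space $H\in\HH$ lies in $\HH_U$ exactly when it contains $\conv\supp(LUT)$ for some $L\in\Gl$. Each of these polytopes is the intersection of the members of $\HH$ that contain it. Hence $P(\HH_U)=\DB(UT)$. Proposition~\ref{prop:inner} gives $\DB(UT)\subseteq\Delta(UT)=\Delta(T)$.

Next, Lemma~\ref{lem:tests}(b) and Proposition~\ref{prop:outer} give $\Delta(T)\subseteq\conv(\Omega\cap H)\subseteq H$ for every $H\in\Hgen$. So, for any $\HH'\subseteq\Hgen$ with $P(\HH')=P(\HH_U)$,
\begin{equation}\label{eq:chain}
\Delta(T)\subseteq P(\Hgen)\subseteq P(\HH')=\DB(UT)\subseteq\Delta(T),
\end{equation}
and equality holds throughout. This proves (iii).

Finally, let $q$ be the product of the $q_\Gamma$ over the distinct sets $\Gamma=\Omega\cap H$ with $H\in\HH\setminus\Hgen$. Then $q\neq0$ and $\deg q\le R$. If $q(U)\neq0$, then $\HH_U\subseteq\Hgen$ by Lemma~\ref{lem:tests}(c). In that case Algorithm~\ref{alg:rand} does not fail, and \eqref{eq:chain} holds with $\HH'=\HH_U$. Some $U\in\Gu$ has $q(U)\ne0$, which proves (ii). By the Schwartz--Zippel lemma, a random $U$ has $q(U)=0$ with probability at most $R/M$, which proves (iv).
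\end{proof}

Taking $\HH$ rational in (ii) shows that $\Delta(T)$ is a rational convex polytope. The equality $\DB(UT)=\Delta(T)$ for $q(U)\neq0$ is Franz's theorem for tensors.

\begin{remark}[General setting]\label{rem:general}
Let $G$ be a connected complex reductive group. Realize it as a matrix group closed under adjoints, so that $\Gl$ and $\Gu$ are opposite Borel subgroups meeting in a diagonal maximal torus. Let $T$ be a non-zero vector in a rational representation with a $K$-invariant inner product.

Replace $\R^n$ by the space of real diagonal elements of the Lie algebra, with the trace form. Let $\Omega$ be the set of weights and $\D$ the positive Weyl chamber. Take $X$ and $\mu$ in the Hermitian part of the Lie algebra, with $\mu$ defined by \eqref{eq:mu}. Let $\spec\mu$ be the $K$-conjugate of $\mu$ in $\D$, and let $\Delta(T)$ be the closure of $\spec\mu(GT)$.

Every $p\in\D$ can be written as $\sum_j c_j\lambda_j$ with $c_j\ge0$ and dominant characters $\lambda_j$. Let $v_j$ be a lowest weight vector of weight $-\lambda_j$, and define $F$ as before. Then $\Gl$ preserves the line through $v_j$ and $\mu(v_j)=-\lambda_j$, so Lemma~\ref{lem:F} holds. The proofs of both propositions now apply with the Cartan, Iwasawa and Bruhat decompositions. In Step~1, the conjugates $d_ixd_i^{-1}$ stay bounded because $d_i\in\exp\D$ does not expand the negative root spaces.

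In Section~\ref{sec:algorithms}, let $z$ be coordinates on $\Gu$, which is a product of a torus and an affine space. Let $x$ be affine coordinates on the unipotent radical of $\Gl$, so that $N=\dim G$. Let the $f_\omega$ run over all coordinates of weight $\omega$, with monomial denominators cleared, and let $\F$ be generated by their coefficients. The set $\Gl\Gu$ is again dense. So Theorem~\ref{thm:main} holds with $6$ replaced by a positive bound on the degrees of the $f_\omega$, and $2^{abc}$ by $2^{|\Omega|}$.
\end{remark}

\section{Maximal moment polytopes of \texorpdfstring{$3\times3\times3$}{3x3x3} tensors}\label{sec:333}

The \emph{Kronecker polytope} is the set of all $\spec\mu(S)$ with $0\neq S\in\C^3\ot\C^3\ot\C^3$. We follow the strategy of \cite[Section~5.3]{BCL25}, with direct calculations in place of its invariant theory. As there, we take Franz's list of vertices of this polytope as known \cite[Proposition~5.1]{Fra02}. All we need from it is that every vertex except the uniform point has a zero entry.

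Write $e_{ijk}=e_i\ot e_j\ot e_k$ and
\[
T_\alpha=\alpha_1(e_{111}+e_{222}+e_{333})+\alpha_2(e_{123}+e_{231}+e_{312})+\alpha_3(e_{132}+e_{213}+e_{321}).
\]
By definition, a tensor in family 1, 2 or 3 of \cite[Section~5.2]{BCL25} lies in the orbit of some $T_\alpha+T'$ where, respectively,
\begin{enumerate}
\item $\alpha_1\alpha_2\alpha_3\ne0$ and $T'=0$;
\item $\alpha_3=0$, $\alpha_1^3+\alpha_2^3\neq0$, and $T'$ is a combination of $e_{132},e_{213}$;
\item $\alpha_2=\alpha_3=0$, $\alpha_1\neq0$, and $T'$ is a combination of $e_{123},e_{132},e_{213},e_{231}$.
\end{enumerate}

\begin{theorem}\label{thm:333}
In all three cases, $\Delta(T_\alpha+T')$ is the Kronecker polytope.
\end{theorem}

\begin{proof}
Take $h=(0,0,-1\mid0,-1,0\mid0,1,1)$ in case 2 and $h=(0,0,-2\mid-1,-1,0\mid1,1,2)$ in case 3. Then $\langle\omega,h\rangle$ is $0$ on $\supp T_\alpha$ and $1$ on $\supp T'$. So $e^{-th}(T_\alpha+T')\to T_\alpha$ as $t\to\infty$, and it suffices to treat $T_\alpha$. In each direction the three slices of $T_\alpha$ are orthogonal and have equal norm, so $\Delta(T_\alpha)$ contains the uniform point.

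The slices $M_1,M_2,M_3$ in the first direction satisfy
\[
\det(xM_1+yM_2+zM_3)=(\alpha_1^3+\alpha_2^3+\alpha_3^3)\,xyz-\alpha_1\alpha_2\alpha_3\,(x^3+y^3+z^3).
\]
Set $z=0$ in case 1 and $z=x+y$ otherwise. This gives a pencil in $\overline{GT_\alpha}\cap(\C^2\ot\C^3\ot\C^3)$ whose determinant has three distinct roots in $\mathbb P^1$. Any such pencil can be diagonalized, and is therefore equivalent to $\diag(x,y,x+y)$. These pencils are dense in $\C^2\ot\C^3\ot\C^3$, so $\overline{GT_\alpha}$ contains this whole subspace. Thus $\Delta(T_\alpha)$ contains every point of the Kronecker polytope with a zero entry in the first block. The other blocks follow by the cyclic symmetry of $T_\alpha$. So $\Delta(T_\alpha)$ contains all vertices, and it is convex by Theorem~\ref{thm:main}.
\end{proof}

\begin{thebibliography}{WDGC13}
\small
\bibitem[BCL+25]{BCL25} M.~van den Berg, M.~Christandl, V.~Lysikov, H.~Nieuwboer, M.~Walter, J.~Zuiddam. Computing moment polytopes --- with a focus on tensors, entanglement and matrix multiplication. arXiv:2510.08336, 2025.
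\bibitem[BFG+18]{BFG18} P.~B\"urgisser, C.~Franks, A.~Garg, R.~Oliveira, M.~Walter, A.~Wigderson. Efficient algorithms for tensor scaling, quantum marginals, and moment polytopes. FOCS 2018. arXiv:1804.04739.
\bibitem[BFG+19]{BFG19} P.~B\"urgisser, C.~Franks, A.~Garg, R.~Oliveira, M.~Walter, A.~Wigderson. Towards a theory of non-commutative optimization: geodesic first and second order methods for moment maps and polytopes. FOCS 2019. arXiv:1910.12375.
\bibitem[Bir71]{Bir71} D.~Birkes. Orbits of linear algebraic groups. \emph{Ann. of Math.} 93 (1971).
\bibitem[BL17]{BL17} C.~B\"ohm, R.~A.~Lafuente. Real geometric invariant theory. arXiv:1701.00643, 2017.
\bibitem[Bri87]{Bri87} M.~Brion. Sur l'image de l'application moment. In \emph{Lecture Notes in Math.} 1296, Springer, 1987.
\bibitem[CVZ23]{CVZ23} M.~Christandl, P.~Vrana, J.~Zuiddam. Universal points in the asymptotic spectrum of tensors. \emph{J. Amer. Math. Soc.} 36 (2023).
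\bibitem[Der01]{Der01} H.~Derksen. Polynomial bounds for rings of invariants. \emph{Proc. Amer. Math. Soc.} 129 (2001).
\bibitem[Eke74]{Eke74} I.~Ekeland. On the variational principle. \emph{J. Math. Anal. Appl.} 47 (1974).
\bibitem[Fra02]{Fra02} M.~Franz. Moment polytopes of projective $G$-varieties and tensor products of symmetric group representations. \emph{J. Lie Theory} 12 (2002).
\bibitem[GRS21]{GRS21} V.~Georgoulas, J.~W.~Robbin, D.~A.~Salamon. \emph{The moment-weight inequality and the Hilbert--Mumford criterion}. Lecture Notes in Math. 2297, Springer, 2021.
\bibitem[GS06]{GS06} V.~Guillemin, R.~Sjamaar. Convexity theorems for varieties invariant under a Borel subgroup. \emph{Pure Appl. Math. Q.} 2 (2006). arXiv:math/0504537.
\bibitem[Hei83]{Hei83} J.~Heintz. Definability and fast quantifier elimination in algebraically closed fields. \emph{Theoret. Comput. Sci.} 24 (1983).
\bibitem[Hir22]{Hir22} H.~Hirai. Convex analysis on Hadamard spaces and scaling problems. arXiv:2203.03193, 2022.
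\bibitem[HS80]{HS80} J.~Heintz, C.-P.~Schnorr. Testing polynomials which are easy to compute. STOC 1980.
\bibitem[HS24]{HS24} H.~Hirai, K.~Sakabe. Gradient descent for unbounded convex functions on Hadamard manifolds and its applications to scaling problems. FOCS 2024. arXiv:2404.09746.
\bibitem[KLM09]{KLM09} M.~Kapovich, B.~Leeb, J.~Millson. Convex functions on symmetric spaces, side lengths of polygons and the stability inequalities for weighted configurations at infinity. \emph{J. Differential Geom.} 81 (2009).
\bibitem[Nes84]{Nes84} L.~Ness. A stratification of the null cone via the moment map (with an appendix by D.~Mumford). \emph{Amer. J. Math.} 106 (1984).
\bibitem[WDGC13]{WDGC13} M.~Walter, B.~Doran, D.~Gross, M.~Christandl. Entanglement polytopes: multiparticle entanglement from single-particle information. \emph{Science} 340 (2013).
\end{thebibliography}

\end{document}
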